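\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\Z}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\T}{\mathbb T}\newcommand{\TP}{\mathbb TP}
\newcommand{\F}{\mathcal F}\newcommand{\Q}{\mathcal Q}\newcommand{\K}{\mathcal K}
\newcommand{\Mat}{\mathsf M}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tors}{Tors}\DeclareMathOperator{\Sym}{Sym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Tropical complete intersections]{A sharp Lefschetz section theorem for tropical complete intersections}
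\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Lefschetz section theorem for the integral tropical homology of non-singular stable intersections of tropical hypersurfaces in non-singular toric varieties. No ampleness, transversality or compactness is assumed. The range is an explicit integer computed from the fan and the Newton polytopes. It is always exact on some affine chart. It is exact on the toric variety itself if this variety is projective and no Newton polytope has an edge of lattice length one. We deduce that compact ample complete intersections have torsion free tropical homology, and that the Betti numbers of their patchworks are bounded by Hodge numbers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The tropical homology groups $H_q(Z;\F_p)$ of Itenberg, Katzarkov, Mikhalkin, and Zharkov are polyhedral counterparts of Hodge groups \cite{IKMZ}. Given an inclusion $i\colon X\to Y$, say that the pair $(Y,X)$ is \emph{Lefschetz up to degree $r$} if the map of integral homology groups
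$$i_*\colon H_q(X;\F_p^X)\to H_q(Y;\F_p^Y)$$
is bijective for $p+q<r$ and surjective for $p+q=r$. Arnal, Renaudineau, and Shaw proved this with $r=\dim X$ for non-singular combinatorially ample hypersurfaces in non-singular toric varieties, under further conditions when $Y$ is not compact \cite[Theorem 1.1]{ARS}.

Our goal is to treat all codimensions, to remove ampleness, and to find the correct range. Let $Y$ be a non-singular tropical toric variety of dimension $n+k$ with fan $\Sigma$. Let $X\subset Y$ be the stable intersection of $k$ tropical hypersurfaces with Newton polytopes $\Delta_1,\dots,\Delta_k$, see Definitions \ref{def:ci} and \ref{def:ns}. The hypersurfaces may be singular and need not meet transversally. For $I\subset[k]=\{1,\dots,k\}$ let $\Delta_I=\sum_{i\in I}\Delta_i$, and let $\Delta_I^\rho$ be the face of $\Delta_I$ selected by a cone $\rho\in\Sigma$. Set
$$e_\rho=\max\Big\{-1,\ \min_{I\neq\emptyset}\big(\dim\Delta_I^\rho-|I|\big)\Big\},\qquad
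\lambda=\lambda(Y,X)=\min_{\rho\in\Sigma}\,(2\dim\rho+e_\rho).$$

\begin{thm}\label{thm:lef}
Let $X$ be a non-singular tropical complete intersection in a non-singular tropical toric variety $Y$. Then $(Y,X)$ is Lefschetz up to degree $\lambda$.
\end{thm}

For non-empty $X$ we have $\lambda\le n$. Equality holds if $X$ is \emph{ample}, by which we mean that $\Sigma$ is a subfan of the normal fan of each $\Delta_i$. It also holds in many other cases, see Example \ref{ex:lambda}. The next theorem shows that $\lambda$ cannot be improved.

\begin{thm}\label{thm:sharp}
Let $X$ and $Y$ be as in Theorem \ref{thm:lef}.
\begin{enumerate}
\item There is an affine toric chart $U\subset Y$ such that $(U,X\cap U)$ is not Lefschetz up to degree $\lambda+1$.
\item If $Y$ is projective and no $\Delta_i$ has an edge of lattice length one, then $(Y,X)$ is not Lefschetz up to degree $\lambda+1$.
\end{enumerate}
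\end{thm}

Thus, for every non-singular $X$, the integer $\lambda$ is the largest range valid on all open toric subvarieties of $Y$. Taking $k=1$ identifies the condition which replaces combinatorial ampleness.

\begin{cor}
Let $X$ be a non-singular $n$-dimensional hypersurface in a non-singular projective tropical toric variety $Y$. Suppose that its Newton polytope $\Delta$ has no edge of lattice length one. Then $(Y,X)$ is Lefschetz up to degree $n$ if and only if $\operatorname{codim}\Delta^\rho\le2\dim\rho$ for all $\rho\in\Sigma$.
\end{cor}

There is also a Borel--Moore version. For a face $F$ of $\Delta_I$, let $U_F\subset Y$ be the open toric subvariety given by the cones $\rho$ with $F\subset\Delta_I^\rho$. Let $\beta(U_F)$ be the least $p+q$ with $H_q^{BM}(U_F;\F_p)\ne0$, and put $\mu=\min_{I,F}(\beta(U_F)-|I|)$, where $I\neq\emptyset$.

\begin{thm}\label{thm:BM}
For $X$ and $Y$ as in Theorem \ref{thm:lef}, the map $H_q^{BM}(X;\F_p^X)\to H_q^{BM}(Y;\F_p^Y)$ is bijective for $p+q<\mu$ and surjective for $p+q=\mu$. If each of the $k$ hypersurfaces is combinatorially ample, then $\mu\ge n$.
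\end{thm}

\begin{thm}\label{thm:singular}
With rational coefficients, Theorems \ref{thm:lef} and \ref{thm:BM} also hold for singular transverse complete intersections.
\end{thm}

Several extensions of \cite{ARS} are known. Brugall\'e, L\'opez de Medrano, and Rau treated the self-intersections of one non-singular ample hypersurface, with coefficients modulo $2$ \cite{BLR}. Pasquereau proved the integral statement for these self-intersections when $\Sigma$ is a unimodular subfan of the normal fan \cite[Theorem 3]{Pa}. This is the ample case of Theorem \ref{thm:lef} in which all the hypersurfaces coincide. Chenal treated hypersurfaces in orbifold toric varieties after inverting suitable integers \cite{Ch}. These works also allow non-convex subdivisions, which we do not consider. Adiprasito and Bj\"orner proved a Lefschetz theorem with real coefficients for sections of tropical manifolds by chamber complexes, and showed that its integral version fails \cite{AB}.

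For complex hypersurfaces, the range $\lambda$ is that of the Lefschetz theorem with large fibres of Goresky and MacPherson \cite{GM}. The condition in the corollary says that the morphism defined by $\Delta$ is semismall \cite{dCM}. Our proof is modelled on the classical use of Mayer--Vietoris and Gysin sequences. To make it work over $\Z$ without transversality, we first show that small generic translations of the hypersurfaces preserve the integral homology of $X$.

As in \cite{ARS}, Poincar\'e duality turns the Lefschetz theorem into a statement about torsion.

\begin{thm}\label{thm:torsion}
Let $X$ be a non-singular complete intersection in a compact non-singular tropical toric variety. Then $H_q(X;\F_p)$ is torsion free unless $\lambda\le p+q\le 2n-\lambda-1$. In particular there is no torsion if $\lambda=n$, for instance if $X$ is ample.
\end{thm}

Some restriction is needed, since Pasquereau found hypersurfaces with torsion \cite[Proposition 5]{Pa}, answering \cite[Question 1.7]{ARS}. A closely related question about complete intersections appears in \cite[Question 1.3.4]{AM}.

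The hypothesis on edges in Theorem \ref{thm:sharp} cannot be dropped, because a hyperplane in $\TP^{n+1}$ is Lefschetz up to degree $2n+1$. We do not settle the remaining case.

\begin{ques}
Is there a closed formula for the exact range on a projective $Y$ when edges of length one are allowed?
\end{ques}

Finally, Theorem \ref{thm:torsion} extends the bounds of Renaudineau and Shaw \cite{RS} to complete intersections. We refer to \cite{RRS} for real phase structures, their patchworks, and the comparison with real algebraic varieties near the tropical limit.

\begin{cor}\label{cor:real}
Let $X$ be a non-singular complete intersection with $\lambda=n$ in a non-singular projective $Y$. Let $X_\C$ be a general complex complete intersection with the same Newton polytopes. The patchwork $\R X$ of any real phase structure on $X$ satisfies
$$b_q(\R X;\Z/2)\le\sum_p h^{p,q}(X_\C)\quad\text{for all }q.$$
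\end{cor}

\section{Preliminaries}

\subsection{Tropical toric varieties}
Let $N$ be a lattice of rank $d$ with dual $M$. Let $\Sigma$ be a unimodular fan in $N_\R$, and let $Y$ and $Y_\C$ be its tropical and complex toric varieties. We call $Y$ projective if $Y_\C$ is. A cone $\rho$ gives a stratum $Y_\rho=N_\R/\operatorname{span}\rho$, whose tangent lattice is dual to $M_\rho=M\cap\rho^\perp$. It also gives an affine chart $U_\rho\cong\T^{\dim\rho}\times Y_\rho$.

\subsection{Tropical complete intersections}
Let $f_i(x)=\max_a(c_{i,a}+\langle a,x\rangle)$, for $i\in[k]$, be tropical polynomials with Newton polytopes $\Delta_i\subset M_\R$. Put $\Delta=\Delta_{[k]}$ and $n=d-k$. We always assume that the support function of each $\Delta_i$ is linear on each cone of $\Sigma$. This says that the hypersurfaces are proper in $Y$, as they are in \cite{ARS}. The face $\Delta_I^\rho$ is the one on which the vectors in the relative interior of $\rho$ are maximal.

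For $x\in N_\R$ let $\sigma_i$ be the convex hull of the exponents attaining the maximum in $f_i(x)$. The sums $\sigma=\sigma_1+\dots+\sigma_k$ form a mixed subdivision $S$ of $\Delta$. We write $\sigma_I=\sum_{i\in I}\sigma_i$. The points $x$ giving a fixed $\sigma$ form a relatively open polyhedron $\gamma_\sigma$ of dimension $d-\dim\sigma$.

If $\sigma\subset\Delta^\rho$, let $\gamma_{\sigma,\rho}$ be the image of $\gamma_\sigma$ in $Y_\rho$. These cells partition $Y$. The cell $\gamma_{\sigma,\rho}$ lies in the closure of $\gamma_{\tau,\eta}$ exactly when $\tau$ is a face of $\sigma$ and $\eta$ is a face of $\rho$. Near a point of $Y_\rho$, this decomposition is the product of the stratification of $\T^{\dim\rho}$ and the decomposition of $Y_\rho$.

\begin{definition}\label{def:ci}
The \emph{complete intersection} $X\subset Y$ defined by the $f_i$ is the closure of the stable intersection of their hypersurfaces. It is \emph{transverse} if $\dim\sigma=\sum_i\dim\sigma_i$ for all $\sigma\in S$.
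\end{definition}

By \cite[Section 4.6]{MS}, $X$ is the union of the cells $\gamma_{\sigma,\rho}$ with $\dim\sigma_I\ge|I|$ for all $I$. Its facets are weighted by mixed volumes. The intersection $X\cap\overline{Y}_\rho$ is again a complete intersection, with polytopes $\Delta_i^\rho$, and it is empty exactly when $e_\rho=-1$. We allow $X$ to be empty. The star of $X_\rho=X\cap Y_\rho$ along $\gamma_{\sigma,\rho}$ is the stable intersection of the hypersurface fans with Newton polytopes $\sigma_i$.

The Bergman fan $B(\Mat)\subset\R^E$ of a loopless matroid $\Mat$ on $E$ consists of the points whose maximum over each circuit is attained at least twice. Write $\mathbf 1_F$ for the indicator vector of $F\subset E$. The cones of $B(\Mat)$ are spanned by $\pm\mathbf 1_E$ and the vectors $-\mathbf 1_F$, with $F$ running through a flag of flats.

\begin{definition}\label{def:ns}
We call $X$ \emph{non-singular} if its weights are $1$ and every star of every $X_\rho$ is carried to a fan $B(\Mat)/\R\mathbf 1_E$ by an isomorphism of ambient lattices.
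\end{definition}

Such an $X$ is a tropical manifold. Examples are the self-intersections of a non-singular hypersurface, and the transverse intersections given by primitive triangulations of the Cayley polytope \cite{St,BB}.

\begin{example}\label{ex:lambda}
Let $Y$ be the blow-up of $\TP^{n+1}$ along a coordinate subspace of codimension $c\ge2$, and let $X$ be a hypersurface whose Newton polytope is a multiple of the standard simplex. Then $\lambda=n+2-c$. For $c=2$ we get the full range, although $X$ is not combinatorially ample. The case $c=n+1$ explains \cite[Example 2.5]{ARS}.

Now let $Y=(\TP^1)^{n+k}$ with $k\geq 2$, and let $\Delta_i$ be a box in the coordinates $i,\dots,i+n$. Then $\lambda=n$, although no $\Delta_i$ is full dimensional.
\end{example}

\begin{remark}
In our notation, a hypersurface is combinatorially ample if, for each vertex of $\Delta$, the cones of $\Sigma$ in its normal cone are the faces of a single cone. The same is then true for every face of $\Delta$.

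For standard homology, \cite[Theorem 1.1]{ARS} also asks that $(Y,X)$ be a cellular pair and that $\Delta$ be full dimensional. Its proof uses that $\gamma_\sigma$ has compact closure whenever some $\gamma_{\sigma,\rho}$ does, and we regard this as one of its hypotheses. It is needed: the surface $X\subset\T^3$ defined by $\max(0,z,x+z,y+z)$ satisfies the other conditions, but $z$ maps $H_0(X;\F_1)$ onto $\Z$ while $H_0(\T^3;\F_1)=0$. Here $\lambda=1$.

Together these hypotheses give $\lambda=n$, so Theorem \ref{thm:lef} contains that statement. Indeed, let $C$ be the normal cone of $\Delta^\rho$, let $\eta$ be the largest cone of $\Sigma$ in $C$, and let $\sigma$ be a maximal cell of $\Delta^\rho$. Then $\gamma_{\sigma,\eta}$ is an affine space closed in $Y$, so in a cellular pair it is a point. Hence $\gamma_\sigma$ has compact closure, which forces $C=\eta=\rho$.
\end{remark}

\subsection{Tropical homology}\label{sec:hom}
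The group $\F_p^Y(\sigma,\rho)$ is the $p$-th exterior power of the tangent lattice of $Y_\rho$. Its subgroup $\F_p^X(\sigma,\rho)$ is generated by the $p$-th exterior powers of the tangent lattices of the cells $\gamma_{\tau,\rho}\subset X$, with $\tau$ a face of $\sigma$. It is zero off $X$. With the natural inclusions and projections, these groups form cosheaves on $Y$. We put $\Q_p=\F_p^Y/\F_p^X$.

Standard homology is defined by singular chains. We use the following usual descriptions, valid for any cellular cosheaf \cite{MZ,Cu}.
\begin{enumerate}
\item[(a)] Borel--Moore homology is computed by the cellular complex of all cells. It equals standard homology if $Y$ is compact.
\item[(b)] If $Y=N_\R$, standard homology is computed by the cells which are bounded modulo the lineality space $\Delta^\perp$. These are the $\gamma_\sigma$ with $\sigma$ not in the relative boundary of $\Delta$. The cell $\gamma_\sigma$ is placed in degree $\dim\Delta-\dim\sigma$.
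\item[(c)] For a divisible group $G$, the functor $\Hom(-,G)$ takes standard homology to the cohomology of the dual sheaf. It takes Borel--Moore homology to cohomology with compact support.
\end{enumerate}
Take $G=\QQ/\Z$, and set
$$\K^p=\Hom(\Q_p,G),\qquad H^j(Y,X)=\bigoplus_{p+q=j}H^q(Y;\K^p).$$
We define $H_c^j(Y,X)$ in the same way. Since $\Hom(-,G)$ is exact and faithful,
\begin{equation}\label{eq:crit}
(Y,X)\text{ is Lefschetz up to degree }r\iff H^j(Y,X)=0\text{ for all }j\le r.
\end{equation}
The same criterion holds for Borel--Moore homology and $H^j_c$.

\section{Reduction to transverse intersections}

Translate the $k$ hypersurfaces by small generic vectors, and let $X'$ be the resulting complete intersection. It is transverse and has the same Newton polytopes. Its mixed subdivision $S'$ refines $S$.

\begin{prop}\label{prop:deform}
If $X$ is non-singular, then so is $X'$. There are isomorphisms $H_q^{BM}(X';\F_p)\cong H_q^{BM}(X;\F_p)$ and $H^j_c(Y,X')\cong H^j_c(Y,X)$. If $Y=N_\R$, the same holds for standard homology and for $H^j$.
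\end{prop}

The local model is a tropical linear space $L\subset\R^E/\R\mathbf 1_E$. We recall three facts about these spaces \cite[Sections 4.4 and 5.2]{MS}. The recession fan of $L$ is the Bergman fan of its underlying matroid $\Mat$. The star at $x\in L$ is the Bergman fan of a matroid $\Mat_x$, whose bases are bases of $\Mat$. The preimage of $L$ in $\R^E$ is closed under coordinatewise maximum.

The cosheaves $\F_p$ on $L$ are dual to Orlik--Solomon algebras \cite{Zh}. Over $\QQ$, the next lemma is therefore a form of the theorem of Elias, Miyata, Proudfoot, and Vecchi that these algebras are valuative \cite{EMPV}. Like them we filter by broken circuits. We give a proof since we need integral coefficients.

\begin{lemma}\label{lem:linear}
Let $L$ be a tropical linear space. Each $\F_p^L(x)$ is saturated in the exterior power of the ambient lattice. Moreover $H_q(L;\F_p)=0$ for $q>0$. The natural map from $H_0(L;\F_p)$ to that exterior power is an isomorphism onto the stalk of $\F_p$ at the origin of the recession fan.
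\end{lemma}

\begin{proof}
Replace $L$ by its preimage in $\R^E$. This multiplies $L$ by $\R$ and replaces $\F_p$ by $\F_p\oplus\F_{p-1}$, so it suffices to treat the preimage.

Let $E=\{1,\dots,|E|\}$, and order its $p$-subsets totally so that a smaller sum comes first. The \emph{initial set} of a non-zero $\xi\in\bigwedge^p\Z^E$ is the first subset with non-zero coefficient. Call $A\subset E$ \emph{nbc} for a matroid if
$$\{e\}\cup\{a\in A: a>e\}\quad\text{is independent for every }e\in E.$$
Equivalently, $A$ contains no set $C\setminus\min C$ with $C$ a circuit.

We claim that the initial sets of elements of $\F_p^L(x)$ are the nbc $p$-sets of $\Mat_x$, and that each occurs with coefficient $\pm1$. Suppose that $A\supset C\setminus e$, where $C$ is a circuit and $e=\min C$. The form
$$\bigwedge_{c\in C\setminus e}(dx_c-dx_e)\wedge dx_{A\setminus(C\setminus e)}$$
vanishes on every cone of $B(\Mat_x)$. It equals $\pm dx_A$ plus earlier terms, so $A$ is not an initial set. Conversely, let $A=\{a_1>\dots>a_p\}$ be nbc. Let $F_j$ be the flat spanned by $a_1,\dots,a_j$, with $F_0=\emptyset$. Then $a_j=\min F_j$, so $\bigwedge_j\mathbf 1_{F_j}=\bigwedge_j\mathbf 1_{F_j\setminus F_{j-1}}$ has initial set $A$ with coefficient $\pm1$. This proves the claim, and saturation follows.

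The order on subsets thus filters the cosheaf $\F_p^L$. The graded pieces are the constant cosheaves $\Z$ on the closed subcomplexes
$$L_A=\{x\in L: A\text{ is nbc for }\Mat_x\}.$$
We show that each $L_A$ is empty or contractible.

A set $J$ is independent in $\Mat_x$ if and only if for each $j\in J$ there is $y\in L$ with
$$y\le x,\qquad y_j=x_j,\qquad y_i<x_i\ \text{ for } i\in J\setminus j.$$
Indeed, if $J$ is independent, take $y=x-\varepsilon\mathbf 1_F$, with $F$ the flat spanned by $J\setminus j$ and $\varepsilon>0$ small. Conversely, given $y$, put $F=\{i:y_i<x_i\}$. Then $x-\varepsilon\mathbf 1_F=\max(y,x-\varepsilon\mathbf 1_E)$ lies in $L$ for small $\varepsilon$. So $F$ is a flat of $\Mat_x$ containing $J\setminus j$ but not $j$.

If $x_j\ge x'_j$, a point $y$ which works for $x$ and $j$ also works for $\max(x,x')$ and $j$. Hence $L_A$ is closed under maxima and under adding multiples of $\mathbf 1_E$. Such a set is contractible if it is non-empty \cite[Theorem 2]{DS}.

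It follows that the higher homology of $\F^L_p$ vanishes. The map $H_0(L;\F_p)\to\bigwedge^p\Z^E$ is injective on graded pieces, so it is injective, and all initial sets of its image are nbc for $\Mat$. Every cone of $B(\Mat)$ lies in the tangent space of a cell of $L$, so the image contains $\F_p^{B(\Mat)}(0)$. By the claim applied to $B(\Mat)$, the two groups are equal.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:deform}]
Fix a cell $\gamma_{\sigma,\rho}$. Let $L\subset Y_\rho$ be the stable intersection of the translated fans with polytopes $\sigma_i$. Its cells and stars are those of $X'_\rho$ indexed by the $\sigma'\in S'$ contained in $\sigma$.

If $\gamma_{\sigma,\rho}\not\subset X$, then $L$ is empty. Otherwise the recession fan of $L$ is the star of $X_\rho$ along $\gamma_{\sigma,\rho}$. In coordinates where this star is a Bergman fan, $L$ has degree one, because intersection numbers are invariant under translation. By a theorem of Fink, an effective tropical cycle of degree one is a tropical linear space \cite[Section 6]{Fi}. So $X'$ is non-singular, and Lemma \ref{lem:linear} gives
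$$\F_p^{X'}(\sigma',\rho)\subset\F_p^X(\sigma,\rho)\quad\text{for }\sigma'\subset\sigma.$$

The \emph{carrier} of $\sigma'\in S'$ is the smallest $\sigma\in S$ containing it. When they have the same dimension their dual cells are parallel, and we orient them alike. Define
$$\varphi\colon C^{BM}_\bullet(X';\F_p)\to C^{BM}_\bullet(X;\F_p)$$
on the summand $(\sigma',\rho)$ as the above inclusion if $\sigma'$ has the same dimension as its carrier $\sigma$, and as zero otherwise. Apart from the coefficients, $\varphi$ is the transpose of the subdivision map from the cellular chains of $S$ to those of $S'$. So it commutes with the part of the boundary which enlarges $\sigma$. It also commutes with the part which enlarges $\rho$, since that part is given by projections.

Filter both complexes by $\dim\gamma_{\sigma,\rho}$, where $\sigma$ is the carrier. The graded pieces split over the pairs $(\sigma,\rho)$. In the source, the summand $(\sigma,\rho)$ is formed by the cells of $L$ which are bounded modulo lineality. By Section \ref{sec:hom}(b) and Lemma \ref{lem:linear}, $\varphi$ maps it quasi-isomorphically to $\F_p^X(\sigma,\rho)$. Hence $\varphi$ is a quasi-isomorphism.

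The same argument applies to $\F_p^Y$, with $Y_\rho$ in place of $L$. The five lemma then gives the result for $\Q_p$. If $Y=N_\R$, we may restrict throughout to carriers not in the boundary of $\Delta$. This gives the statement for standard homology.
\end{proof}

\begin{lemma}\label{lem:local}
Let $X$ be transverse and non-singular, and let $\gamma_\sigma\subset X$. Let $L_i\subset M$ be generated by the edge vectors of $\sigma_i$. Then $\bigoplus_i L_i$ is saturated in $M$, and each $\sigma_i$ is a unimodular simplex.
\end{lemma}

\begin{proof}
The facets adjacent to $\gamma_\sigma$ correspond to the choices of one edge vector $u_i$ in each $\sigma_i$. Their weights are $1$, so each $u_1\wedge\dots\wedge u_k$ is primitive. Under $\bigwedge^nN\cong\bigwedge^kM$, the group $\F_n^X(\sigma,0)$ is therefore the image of the injection $L_1\otimes\dots\otimes L_k\to\bigwedge^kM$. This image is saturated by Lemma \ref{lem:linear}, so the map stays injective modulo any prime $\ell$.

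Suppose that $\sum w_i=0$ in $M/\ell M$, with $w_i\in L_i/\ell L_i$ not all zero. Replace the vanishing $w_i$ by arbitrary non-zero elements. Then $w_1\otimes\dots\otimes w_k$ is non-zero and has zero image, a contradiction. Hence $\bigoplus L_i$ is saturated.

If $\dim\sigma_i=1$, this already shows that $\sigma_i$ is unimodular. If $\dim\sigma_i\ge2$, replace every other $\sigma_j$ by one of its edges. The corresponding star is the hypersurface fan of $\sigma_i$ inside the subspace annihilated by these edges, and it spans this subspace. A Bergman fan of codimension one in its span comes from a simple matroid with a single circuit. So it is the hypersurface of a unimodular simplex. A weighted hypersurface fan determines its Newton polytope up to translation, and the lemma follows.
\end{proof}

\section{The Lefschetz section theorem}

In this section $X$ is non-singular. Theorem \ref{thm:lef} follows from two propositions. The first treats the torus. The second adds one boundary divisor at a time. It is a relative version of the residue sequence behind the tropical Deligne resolution of Amini and Piquerez \cite{AP}.

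\begin{prop}\label{prop:torus}
If $Y=N_\R$, then $H^j(Y,X)=0$ for $j\le e_0$.
\end{prop}

\begin{prop}\label{prop:gysin}
Let $D\subset Y$ be the closure of the stratum of a ray, and let $U=Y\setminus D$. There is an exact sequence
$$H^{j-1}(U,X\cap U)\to H^{j-2}(D,X\cap D)\to H^j(Y,X)\to H^j(U,X\cap U).$$
\end{prop}

Let $K^p(\sigma,\rho)\subset\bigwedge^pM_\rho$ be the annihilator of $\F_p^X(\sigma,\rho)$. The stalks of $\Q_p$ are free by Lemma \ref{lem:linear}, so $\K^p=K^p\otimes G$. For $I\ne\emptyset$, let $K_I^p(\sigma,\rho)\subset\bigwedge^pM_\rho$ consist of the forms divisible by the volume element of the saturated lattice parallel to $\sigma_I$. These groups form a sheaf, which is cellular for the decomposition of $Y$ given by the $f_i$ with $i\in I$ alone. We have $K_I^p\subset K_J^p$ for $J\subset I$. Put $\K_I^p=K_I^p\otimes G$.

\begin{lemma}\label{lem:MV}
If $X$ is transverse, the alternating sums of inclusions give an exact sequence
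$$0\to\K^p_{[k]}\to\dots\to\bigoplus_{|I|=2}\K_I^p\to\bigoplus_{|I|=1}\K_I^p\to\K^p\to0.$$
\end{lemma}

\begin{proof}
All stalks are free before tensoring with $G$, so it suffices to check exactness for the $K_I^p$. Off $X$, some $\sigma_i$ is a point. Writing $K^p_\emptyset=K^p=\bigwedge^pM_\rho$, we then have $K^p_{I\cup i}=K^p_I$ for all $I$. The complex is the cone of an identity map, so it is exact.

On $X$, the star is the product of a linear space and the hypersurface fans of the $\sigma_i$. A rational form vanishes on the fan of $\sigma_i$ exactly when it is divisible by every edge vector, that is, by the volume element of $\sigma_i$. Since $\F_\bullet$ takes products to tensor products, we get $K^p=\sum_iK_{\{i\}}^p$ over $\QQ$.

By Lemma \ref{lem:local}, there is a basis of $M_\rho$ containing bases of all the $L_i$. Each $K_I^p$ is spanned by monomials in this basis, and $K_I^p=\bigcap_{i\in I}K_{\{i\}}^p$. Thus $\sum_iK_{\{i\}}^p$ is saturated and equals $K^p$. The complex splits over the monomials of $K^p$. Each summand is the augmented chain complex of a simplex, and so is exact.
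\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:torus}]
We may assume that $e_0\ge0$, and by Proposition \ref{prop:deform} that $X$ is transverse. Compute $H^q(N_\R;\K_I^p)$ using only the $f_i$ with $i\in I$. By Section \ref{sec:hom}(b), a cell in degree $q$ has $\dim\sigma_I=\dim\Delta_I-q$. Its stalk is zero unless $p\ge\dim\sigma_I$. Therefore
\begin{equation}\label{eq:van}
H^q(N_\R;\K_I^p)=0\quad\text{for }p+q<\dim\Delta_I.
\end{equation}
By Lemma \ref{lem:MV}, $H^q(N_\R;\K^p)$ is filtered by subquotients of sums of the groups $H^{q+|I|-1}(N_\R;\K_I^p)$. These all vanish if $p+q\le e_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gysin}]
Let $v$ be the primitive generator of the ray, and let $\iota\colon U\to Y$ be the inclusion. Take a point of $\gamma_{\sigma,\rho}\subset D$, and let $\rho'$ be the facet of $\rho$ not containing $v$. Near this point the decomposition of $U$ is the product of that of $D$ with an open interval. So the higher direct images of $\K^p_U$ vanish, and $\iota_*\K_U^p$ has stalk $\K^p(\sigma,\rho')$.

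All cells of $Y_{\rho'}$ adjacent to $\gamma_{\sigma,\rho'}$ are parallel to $v$. Choosing $u\in M_{\rho'}$ with $\langle u,v\rangle=1$, we obtain
$$K^p(\sigma,\rho')=K^p(\sigma,\rho)\oplus\big(u\wedge K^{p-1}(\sigma,\rho)\big).$$
Contraction with $v$ thus gives an exact sequence of sheaves
$$0\to\K_Y^p\to\iota_*\K_U^p\to\K_D^{p-1}\to0.$$
Take its long exact sequence and sum over $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lef}]
We verify \eqref{eq:crit} by induction on $\dim Y$, and then on the number of rays. If there are no rays, apply Proposition \ref{prop:torus}. Otherwise choose $D$ and $U$ as above. The definition of $\lambda$ gives
$$\lambda(Y,X)=\min\{\lambda(U,X\cap U),\ \lambda(D,X\cap D)+2\}.$$
For $j\le\lambda(Y,X)$, both neighbours of $H^j(Y,X)$ in Proposition \ref{prop:gysin} vanish by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BM}]
By Proposition \ref{prop:deform} and Lemma \ref{lem:MV}, it suffices to show that $H^q_c(Y;\K_I^p)=0$ for $p+q<\min_F\beta(U_F)$. Use the mixed subdivision of $\Delta_I$. As in \cite[Section 3]{ARS}, filter the cellular complex so that each graded summand collects the cells $\gamma_{\tau,\rho}$ with a fixed $\tau$.

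Let $s=\dim\tau$, and let $F$ be the smallest face of $\Delta_I$ containing $\tau$. The cones $\rho$ which occur form the fan of $U_F$. Viewed in the subspace of $N_\R$ orthogonal to $\tau$, this fan defines a toric variety $Y'$ with $U_F\cong Y'\times\R^s$. Division by the volume element of $\tau$ identifies our summand with the complex computing the dual of $H^{BM}_\bullet(Y';\F_{p-s})$. Now $H_q^{BM}(Y';\F_{p-s})$ is a direct summand of $H^{BM}_{q+s}(U_F;\F_{p-s})$. It therefore vanishes for $p+q<\beta(U_F)$.

Suppose that the hypersurfaces are combinatorially ample. The normal cone of $F$ lies in the normal cone of a vertex of $\Delta_i$, for any $i\in I$. So the fan of $U_F$ consists of the faces of one cone, and $U_F\cong\T^a\times\R^{d-a}$ for some $a$. Then $\beta(U_F)=d+a$, and $\mu\ge d-k=n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:singular}]
Take $G=\QQ$ in the preceding proofs. Non-singularity was used only to reduce to a transverse intersection and to show that certain lattices are saturated. Neither step is needed here.
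\end{proof}

\section{Torsion and Hodge numbers}

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
The homology of $Y$ is torsion free \cite[Proposition 4.1]{ARS}. By Theorem \ref{thm:lef}, so is $H_q(X;\F_p)$ for $p+q<\lambda$. A compact tropical manifold of dimension $n$ satisfies $H^q(X;\F^p)\cong H_{n-q}(X;\F_{n-p})$ over $\Z$ \cite[Theorem 5.3]{JRS}. With the universal coefficient theorem this gives
$$\Tors H_q(X;\F_p)\cong\Tors H^{q+1}(X;\F^p)\cong\Tors H_{n-q-1}(X;\F_{n-p}).$$
The last group vanishes when $2n-1-p-q<\lambda$.
\end{proof}

We next quote a comparison theorem. It is proved in \cite[Theorem 1]{IKMZ} for projective space, and extended to toric varieties in Mikami's preprint \cite[Theorem 2.13]{Mi}. Of the theorems in the introduction, only Theorem \ref{thm:sharp}(2) depends on it.

\begin{thm}\label{thm:IKMZ}
Let $(Z_t)$ be a family of smooth subvarieties of a non-singular projective toric variety over a punctured disc. Suppose that its tropical limit $Z$ is non-singular, and is a product with $\T^{\dim\rho}$ near each point of each stratum $Y_\rho$. Then $\rank H_q(Z;\F_p)=h^{p,q}(Z_t)$ for small $t\neq0$.
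\end{thm}

\begin{cor}\label{cor:hodge}
If $Y$ is projective and $X$ is non-singular, then $\rank H_q(X;\F_p)=h^{p,q}(X_\C)$, where $X_\C$ is a general complete intersection with the same Newton polytopes.
\end{cor}

\begin{proof}
By Proposition \ref{prop:deform} we may assume that $X$ is transverse. The coefficients inducing $S$ form a rational cone, so we may also assume that $c_{i,a}\in\Z$. Consider the polynomials $\sum_a b_{i,a}t^{-c_{i,a}}z^a$, with general $b_{i,a}\in\C$. For small $t$ they define a smooth complete intersection transverse to the torus orbits. By transversality its tropical limit is $X$, with the same weights \cite{OP}. Now apply Theorem \ref{thm:IKMZ}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:real}]
By \cite[Theorem 1.3]{RRS}, we have $b_q(\R X;\Z/2)\le\sum_p\dim H_q(X;\F_p\otimes\Z/2)$. By Theorem \ref{thm:torsion} these dimensions are the ranks of the integral groups, which are given by Corollary \ref{cor:hodge}.
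\end{proof}

\section{The range is optimal}

We first reduce to the case where the zero cone attains the minimum defining $\lambda$.

\begin{lemma}\label{lem:reduce}
Suppose that $\lambda=2\dim\rho+e_\rho$, and put $V=\overline Y_\rho$. Then $\lambda(V,X\cap V)=e_\rho$, and $H^{e_\rho+1}(V,X\cap V)$ injects into $H^{\lambda+1}(Y,X)$.
\end{lemma}

\begin{proof}
Let $D$ correspond to a ray of $\rho$, and let $U=Y\setminus D$. Then $\lambda(D,X\cap D)=\lambda-2$, and $H^\lambda(U,X\cap U)=0$ by Theorem \ref{thm:lef}. Apply Proposition \ref{prop:gysin} with $j=\lambda+1$, and use induction on $\dim\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Take $\rho$ as in Lemma \ref{lem:reduce}, and apply the lemma to $U_\rho$, in which $Y_\rho$ is closed. It remains to show that $H^{e_0+1}(Y,X)\ne0$ when $Y=N_\R$. This is clear if $X$ is empty. Otherwise choose $I$ with $\dim\Delta_I-|I|=e_0$. Each cell of $X$ has an image of dimension at most $e_0$ in $N_\R/\Delta_I^\perp$. Any non-zero $(e_0+1)$-form on this quotient therefore annihilates $\F^X_{e_0+1}$. So $H_0(X;\F_{e_0+1})\to\bigwedge^{e_0+1}N$ is not surjective.
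\end{proof}

For the second part we produce extra classes on $X_\C$ from vanishing cycles. This works except for odd dimensional quadrics, which are a familiar exception in the theory of thin polytopes \cite{BKN}. For them we use a cokernel of even order instead.

We need the complex counterpart of our vanishing theorem, with rational coefficients. Let $T$ be the torus of $Y_\C$, and let $g_i$ be general polynomials with Newton polytopes $\Delta_i$. Let $Z_I\subset T$ be the common zero locus of the $g_i$ with $i\in I$, and put $Z=Z_{[k]}$.

\begin{lemma}\label{lem:complex}
We have $H^j(Y_\C,X_\C)=0$ for $j\le\lambda$. If $e_0\ge0$, the map $H^{e_0+1}(T,Z_I)\to H^{e_0+1}(T,Z)$ is injective for all $I\neq\emptyset$.
\end{lemma}

\begin{proof}
Let $\mathcal A_J$ be the extension by zero to $T$ of the constant sheaf on $T\setminus\bigcup_{i\in J}Z_{\{i\}}$. We claim that $H^j(T;\mathcal A_J)=0$ for $j<\dim\Delta_J$.

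After splitting off a torus factor, we may assume that $\dim\Delta_J=d$. Choose a smooth toric compactification $\overline T$ dominating the toric variety $P$ of $\Delta_J$. Its boundary $\partial$ and the closure $H$ of $\bigcup_{i\in J}Z_{\{i\}}$ form a normal crossing divisor. By Poincar\'e--Lefschetz duality, $H^j(T;\mathcal A_J)$ is dual to $H^{2d-j}(\overline T\setminus H,\partial\setminus H)$. This group can be computed in $P$, since $\overline T\to P$ is proper and is an isomorphism over $T$. There $H$ is ample, so we get a pair of affine varieties of dimensions $d$ and at most $d-1$. Its cohomology vanishes above degree $d$, which proves the claim.

The $\mathcal A_J$ form the Mayer--Vietoris resolution of the sheaf computing $H^\bullet(T,Z)$. As in Proposition \ref{prop:torus}, we get $H^j(T,Z)=0$ for $j\le e_0$. Since $X_\C$ is transverse to the orbits, the usual Gysin sequence replaces Proposition \ref{prop:gysin}, and the first assertion follows by the same induction.

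The terms with $J\subset I$ form the resolution for $(T,Z_I)$. By the claim, the quotient complex has no hypercohomology in degrees at most $e_0$. This gives the second assertion.
\end{proof}

For subspaces $V_i$ of a vector space, write $V_J=\sum_{i\in J}V_i$. We consider real subspaces $V_1,\dots,V_a$ and an integer $m\ge0$ such that
\begin{equation}\label{eq:ess}
\dim V_{[a]}=a+m,\qquad\dim V_J\ge|J|+m+1\quad\text{for }\emptyset\ne J\subsetneq[a].
\end{equation}

\begin{lemma}\label{lem:circuit}
Under \eqref{eq:ess}, there are $u_i\in V_i$ with $\sum u_i=0$ which span a space of dimension $a-1$.
\end{lemma}

\begin{proof}
Work first over $\C$. The dependent tuples in $\prod V_i$ form a non-empty determinantal locus, so it has codimension at most $m+1$. The tuples in which a given $J$ is a minimal dependent set arise by rescaling solutions of $\sum_{i\in J}u_i=0$. They have codimension at least $\dim V_J-|J|+1$, which exceeds $m+1$ for proper $J$. So $[a]$ is a minimal dependent set for some tuple, which we rescale to have sum zero. Having rank $a-1$ is a Zariski open condition on the linear space of tuples with sum zero. Hence there is also a real solution.
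\end{proof}

\begin{lemma}\label{lem:sing}
Let $\Delta_1,\dots,\Delta_a$ be lattice polytopes with no edge of length one, whose direction spaces $V_i$ satisfy \eqref{eq:ess}. If $a=1$ and $m$ is odd, assume that $\Delta_1$ has a unimodular triangulation and is not twice a unimodular simplex. Let $T'$ be the torus with character lattice $M\cap V_{[a]}$. Then there are polynomials $g_i$ supported in $\Delta_i$ whose zero locus in $T'$ has an $m$-dimensional singularity of type $A_1$ if $m$ is even, and of type $A_2$ if $m$ is odd.
\end{lemma}

\begin{proof}
Translate a vertex of $\Delta_i$ to the origin, and choose primitive edge vectors $b_j$ at this vertex forming a basis of $V_i$. Since $2b_j\in\Delta_i$, every polynomial of degree at most two in the $w_j=z^{b_j}-1$ is supported in $\Delta_i$. Use logarithmic coordinates $x$ at $1\in T'$. For any $u_i\in V_i$ and $Q_i\in\Sym^2V_i$ we obtain a polynomial
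$$g_i=u_i(x)+Q_i(x,x)+O(|x|^3),$$
which depends linearly on $(u_i,Q_i)$.

Suppose that the $u_i$ are as in Lemma \ref{lem:circuit}. Then $g_1=\dots=g_{a-1}=0$ is a smooth germ $\Gamma$ of dimension $m+1$, with tangent space $\Theta=\bigcap\ker u_i$. The zero locus is cut out on $\Gamma$ by $g=\sum g_i$. This function has a critical point at $1$, with quadratic part $\sum Q_i|_\Theta$.

\emph{The case $m$ even.} Let $Q_i$ be the sum of the squares of a basis of $V_i$. Then $\sum Q_i$ is positive definite, and the singularity has type $A_1$.

\emph{The case $m$ odd and $a=1$.} The polytope $\Delta_1$ has a lattice point $b$ different from $0$, the $b_j$, and the $b_j+b_l$. Otherwise the $b_j$ would generate the lattice, and $\Delta_1$ would be twice a unimodular simplex. Write $z^b=\prod(1+w_j)^{r_j}$ with $r_j\in\QQ$. Each third derivative in $w$ of this function vanishes identically or is non-zero at $w=0$. The function is not a polynomial of degree at most two, so its cubic term is non-zero. Subtract from $z^b$ its Taylor polynomial of degree two in $w$. Then add a quadratic form in $w$ of corank one, on whose kernel the cubic term does not vanish. The result has type $A_2$.

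\emph{The case $m$ odd and $a\ge2$.} Let $v$ be a general real linear form on $V_{[a]}$, and put $V'_i=V_i\cap\ker v$. Lov\'asz's formula for a general hyperplane section \cite{Lo} states that
$$\dim V'_J=\min\sum_l(\dim V_{J_l}-1),$$
where the minimum is over the partitions of $J$ into non-empty sets $J_l$. Hence the $V_i'$ span $\ker v$ and satisfy \eqref{eq:ess} with $m-1$ in place of $m$. Choose $u_i\in V_i'$ by Lemma \ref{lem:circuit}, so that $v\in\Theta$.

By \eqref{eq:ess}, the spaces $V_2,\dots,V_a$ span $V_{[a]}$. So there are $y_i\in V_i$ with $\sum y_i=u_1$ and $y_1(v)=1$. Choose $Q_i\in\Sym^2V_i$ with $Q_i(v,\cdot)=y_i$. Add to each $Q_i$ a large multiple of the sum of the squares of a basis of $V'_i$. Then $Q=\sum Q_i$ satisfies $Q(v,\cdot)=u_1$, and $Q|_\Theta$ has kernel exactly $\R v$.

Take the polynomials $g_i$ attached to $(u_i,sQ_i)$, with $s>0$. Choose a curve $x(\tau)=\tau v+\tau^2x_2+\cdots$ in $\Gamma$. The equation $g_1=0$ gives $u_1(x_2)=-s$. The cubic term $C_s$ of $g$ is affine in $s$, and
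$$g(x(\tau))=\big(2sQ(v,x_2)+C_s(v)\big)\tau^3+\dots=\big(C_s(v)-2s^2\big)\tau^3+\cdots.$$
For large $s$ this coefficient is non-zero. Thus $g|_\Gamma$ has corank one and has order three along the kernel of its Hessian. So it has type $A_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
The hypotheses pass to closures of strata. By Lemma \ref{lem:reduce} and Proposition \ref{prop:deform}, we may assume that $\lambda=e_0$ and that $X$ is transverse. Put $m=e_0$. If $m=-1$, then $X$ is empty and the claim is clear. Otherwise choose a minimal non-empty $I$ with $\dim\Delta_I=|I|+m$, and renumber so that $I=[a]$. Then \eqref{eq:ess} holds.

If $a=1$, we claim that $f_1$ induces a unimodular triangulation of $\Delta_1$. Restrict $f_2,\dots,f_k$ to any fibre of $N_\R\to N_\R/\Delta_1^\perp$. For $J\subset\{2,\dots,k\}$, the sum of the corresponding Newton polytopes has dimension $\dim\Delta_{J\cup\{1\}}-m-1\ge|J|$. So the restricted hypersurfaces have a common point. Hence each cell of positive dimension in the subdivision of $\Delta_1$ equals $\sigma_1$ for some $\gamma_\sigma\subset X$. Lemma \ref{lem:local} now proves the claim. Therefore one of the following two cases occurs.

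\emph{Case 1: Lemma \ref{lem:sing} applies.} Choose the general polynomials $g_i$, for $i\in I$, close to those of that lemma. Their zero locus $W\subset T'$ is smooth of dimension $m$, and meets a small ball in a Milnor fibre. An even dimensional $A_1$ singularity has a vanishing cycle of self-intersection $\pm2$. An $A_2$ singularity has two vanishing cycles with intersection number $\pm1$ \cite{Loo}. So some class $\alpha\in H^m_c(W)$ is non-zero on a cycle which bounds in $T'$. Its coboundary $\delta\alpha\in H^{m+1}(T',W)$ is then non-zero.

Extend $\alpha$ by zero to the compact zero locus of the $g_i$, $i\in I$, in the toric variety of $\Delta_I$. Pull it back to a class $\widetilde\alpha\in H^m(X_\C)$. The coboundary of $\widetilde\alpha|_Z$ is the image of $\delta\alpha$ under
$$H^{m+1}(T',W)\to H^{m+1}(T,Z_I)\to H^{m+1}(T,Z).$$
The first map is injective because $(T,Z_I)$ is the product of $(T',W)$ with a torus. The second is injective by Lemma \ref{lem:complex}. So $\widetilde\alpha$ does not come from $Y_\C$.

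The map $H^m(Y_\C)\to H^m(X_\C)$ is injective by the same lemma, so $b_m(X_\C)>b_m(Y_\C)$. By Corollary \ref{cor:hodge} and \cite[Proposition 4.1]{ARS}, the tropical homology of $X$ has larger rank than that of $Y$ in total degree $m$. Hence $i_*$ is not injective in this degree.

\emph{Case 2: $a=1$, $m=2r-1$, and $\Delta_1$ is twice a unimodular simplex.} The projection along $\Delta_1^\perp$ extends to a toric morphism $Y\to P=\TP^{2r}$. It sends $X$ into the non-singular quadric $R\subset P$ defined by $f_1$. Consider the maps
$$H^{2r}(P,R)\to H^{2r}(\R^{2r},R_0)\to\bigoplus_{p+q=2r}H^q(N_\R;\K^p_{\{1\}})\to H^{2r}(N_\R,X_0).$$
The first is injective by repeated use of Proposition \ref{prop:gysin}, since each divisor removed has $\lambda=2r-2$. The second is injective because the projection has an integral linear section. The third is injective because $\K^p/\K^p_{\{1\}}$ is resolved by the remaining terms of Lemma \ref{lem:MV}, and so has no cohomology for $p+q\le m$ by \eqref{eq:van}. The composite factors through $H^{2r}(Y,X)$. It thus suffices to show that $H^{2r}(P,R)\neq0$.

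By Poincar\'e duality, each class in $H_r(R;\F_r)$ has the form $\theta\cap[R]$, with $\theta\in H^{r-1}(R;\F^{r-1})$. By Theorem \ref{thm:lef} and universal coefficients, $\theta$ extends to $P$. The quadric differs from twice a hyperplane by a principal divisor, so its class in $P$ is divisible by $2$ \cite{JRS}. By the projection formula, the image of
$$H_r(R;\F_r)\to H_r(P;\F_r)\cong\Z$$
lies in $2\Z$. Therefore $H^{2r}(P,R)\ne0$, as required.
\end{proof}

\end{document}
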